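\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\rr}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ep}{\varepsilon}

\title[Cubes along dependent directions]{Dynamical cubes along dependent directions and pro-nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the minimal distal $\Z^2$-systems whose cubes along $d$ pairwise non-parallel directions have the unique closing parallelepiped property. They are the factors of joinings of a $(d-1)$-step pro-nilsystem with $d$ systems, each of which is fixed by one of the directions. The step cannot be lowered when $d\geq 3$. The same classification holds for $\Z^k$-systems and $d$ distinct hyperplanes. It follows that every minimal distal system has an extension in which all the corresponding directional regionally proximal relations are given by one explicit formula. We also characterize these systems by their return times.
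\end{abstract}
\maketitle

\section{Introduction}

Host and Kra \cite{HK05} used cubes to identify the characteristic factors of multiple ergodic averages for one transformation. Host, Kra and Maass \cite{HKM} then proved the topological counterpart: a minimal system is an inverse limit of $(d-1)$-step nilsystems exactly when each vertex of a $d$-dimensional dynamical cube is determined by the other vertices. Gutman, Manners and Varj\'u \cite{GMV} extended this to a class of acting groups that contains $\Z^k$.

For commuting transformations, the relevant cubes have their edges in prescribed directions \cite{Host}. Let $G=\Z^k$ act on a compact metric space $X$ by homeomorphisms $T^v$, $v\in G$. For subgroups $H_1,\ldots,H_d$ of $G$, put
\[
\QQ_{H_1,\ldots,H_d}(X)=\overline{\big\{(T^{\ep_1h_1+\cdots+\ep_dh_d}x)_{\ep\in\{0,1\}^d}\colon x\in X,\ h_i\in H_i\big\}}.
\]
The system has the \emph{unique closing parallelepiped property along} $H_1,\ldots,H_d$ if no two of these cubes differ at exactly one vertex. We write $\rr_{H_1,\ldots,H_d}(X)$ for the set of pairs $(x,y)$ such that $(x,\ldots,x,y)$ is a cube. When $X$ is minimal and all $H_i$ equal $G$, this is the regionally proximal relation $\RP^{[d-1]}(X)$.

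These cubes were studied by Donoso and Sun \cite{DS} for two transformations, and by Cabezas, Donoso and Maass \cite{CDM} for $d$ transformations $T_1,\ldots,T_d$. The structure theorem of \cite{CDM} presents a minimal distal system with the unique closing property as a factor of a joining of $\Z^d$-systems $Y_i$, with $T_i=\id$ on $Y_i$. This settles the case of independent directions. However, relations among the $T_i$ are lost in the joining. For a $\Z^2$-system and the directions $S,T,ST$, each $Y_i$ is again an action of two transformations, and may be as complicated as $X$.

Austin took up the problem of retaining such relations in the measure-preserving category \cite{Aus}. He showed that, for three directions in $\Z^2$, the characteristic factors of a suitable extension are generated by invariant factors and two-step pro-nilsystems. Ziegler \cite{Zie} has recently treated the directions $T,S,TS^{-1}$ for two commuting actions of a countable abelian group, under a quasirandomness hypothesis. Both structure theorems concern three directions, and neither gives information on continuous factors. We know of no topological structure theorem that retains the relations among three or more pairwise non-parallel directions in the plane.

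We prove such a theorem for any number of directions, with the optimal nilpotency step. From now on $k\geq2$. A \emph{hyperplane} is the kernel of a surjective homomorphism $G\to\Z$. We call $(H_1,\ldots,H_d)$ a \emph{hyperplane frame} if each $H_i$ is either a hyperplane or $G$, and no hyperplane is repeated.

\begin{theorem}\label{thm:main}
Let $X$ be a minimal distal $\Z^k$-system and let $(H_1,\ldots,H_d)$ be a hyperplane frame. The following are equivalent.
\begin{enumerate}[(1)]
\item $X$ has the unique closing parallelepiped property along $H_1,\ldots,H_d$.
\item $\rr_{H_1,\ldots,H_d}(X)$ is the diagonal.
\item $X$ is a factor of a minimal joining of minimal distal $\Z^k$-systems $Y_1,\ldots,Y_d,Z$, where $H_i$ acts trivially on $Y_i$ and $Z$ is an inverse limit of $(d-1)$-step nilsystems.
\end{enumerate}
\end{theorem}

For $d\geq2$, property (1) does not change when the $H_i$ are replaced by subgroups of finite index (Propositions \ref{prop:basic} and \ref{prop:relation}). So the theorem applies to every $\Z^2$-system and all $T_i=T^{v_i}$ with $v_1,\ldots,v_d$ pairwise linearly independent. Each $Y_i$ is in effect a $\Z$-system, and everything two-dimensional that these systems miss is nilpotent. Proposition \ref{prop:sharp} shows that $d-1$ cannot be replaced by $d-2$ when $d\geq3$.

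The theorem yields topological analogues of Austin's pleasant extensions.

\begin{theorem}\label{thm:pleasant}
Every minimal distal $\Z^k$-system has a minimal distal extension $\tilde X$ such that, for all hyperplane frames simultaneously,
\[
\rr_{H_1,\ldots,H_d}(\tilde X)=\RP^{[d-1]}(\tilde X)\cap\QQ_{H_1}(\tilde X)\cap\cdots\cap\QQ_{H_d}(\tilde X).
\]
\end{theorem}

In both theorems the given systems and the constructed systems are metrizable. We also characterize the systems of Theorem \ref{thm:main} by their return times (Corollary \ref{cor:return}).

The proof takes place in the distal compactification $D$ of $G$. The relation $\rr_{H_1,\ldots,H_d}$ is the orbit relation of a normal subgroup $D_{H_1,\ldots,H_d}$. Writing $\gamma_d=D_{G,\ldots,G}$ with $d$ entries, we show that
\begin{equation}\label{eq:formula}
D_{H_1,\ldots,H_d}=\gamma_d\cap D_{H_1}\cap\cdots\cap D_{H_d}.
\end{equation}
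First, a primary decomposition due to Conca and Herzog \cite{CH} shows that any discrepancy in \eqref{eq:formula} is represented in $\gamma_\infty=\bigcap_n\gamma_n$. By induction on $d$ it is a compact central group. Next, we extend each of its characters to $\gamma_\infty$. The obstructions lie in the third cohomology of the suspension of the universal pro-nilsystem of $\Z$, which vanishes. Finally, the extended character leads to a linear difference equation, and solving it shows that the original character is trivial.

Algebraic descriptions of cubes through universal systems appear in \cite{AD}. For three directions, an obstruction in the third cohomology of the Kronecker group is central to \cite{Zie}. Other borrowed ideas are credited where they are used. The theorems of \cite{HKM,GMV} are inputs to the proof.

The method does not cover non-distal systems, repeated hyperplanes, or subgroups of corank at least two. For the last two cases, the formula of Conca and Herzog suggests an answer.

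\begin{problem}
Let $H_1,\ldots,H_d$ be arbitrary subgroups of $\Z^k$, and put $H_I=\sum_{i\in I}H_i$. Is $D_{H_1,\ldots,H_d}$ the intersection, over the nonempty sets $I\subseteq\{1,\ldots,d\}$, of the groups $D_{H_I,\ldots,H_I}$ with $|I|$ entries?
\end{problem}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects background. Section \ref{sec:cubes} translates cubes into subgroups of $D$ and makes the reduction to $\gamma_\infty$. Section \ref{sec:nil} studies the universal pro-nilsystem. Sections \ref{sec:twist} and \ref{sec:char} contain the two results on which the induction rests. Theorems \ref{thm:main} and \ref{thm:pleasant} are proved in Section \ref{sec:proof}. Section \ref{sec:return} treats return times, and Section \ref{sec:examples} gives examples showing that the step is optimal.

\section{Preliminaries}\label{sec:prelim}

In the proofs, systems are compact Hausdorff and need not be metrizable. We write $[s]=\{1,\ldots,s\}$, identify $\{0,1\}^s$ with the subsets of $[s]$, and write $\T=\R/\Z$ additively. Cohomology of spaces is \v Cech cohomology.

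A \emph{circle bundle} is a principal $\T$-bundle. A free continuous action of $\T$ on a locally compact Hausdorff space defines a circle bundle \cite{Gle}. Circle bundles over a compact Hausdorff space are classified by $H^2(\cdot,\Z)$.

\subsection{The distal compactification}
Let $\Lambda$ be a finitely generated abelian group and $D(\Lambda)$ its distal compactification \cite{Aul,BJM}. This is a compact Hausdorff space and a group. The map $p\mapsto pp'$ is continuous for each $p'$, and $\Lambda$ is a dense central subgroup. Left multiplications are not continuous in general.

The $\Lambda$-system $D(\Lambda)$ is minimal and distal. On every distal $\Lambda$-system the action extends uniquely to an action of $D(\Lambda)$ such that $p\mapsto px$ is continuous for each $x$. The set $D(\Lambda)x$ is the orbit closure of $x$. A homomorphism $\psi\colon\Lambda\to\Lambda'$ extends uniquely to a continuous homomorphism $D(\Lambda)\to D(\Lambda')$. We denote the extension by $\psi$ too. It is onto if $\psi$ is.

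Suppose that $\Lambda'\leq\Lambda$ has finite index. Then $D(\Lambda')\to D(\Lambda)$ is injective, because the $\Lambda'$-system $D(\Lambda')$ embeds in the induced $\Lambda$-system, which is distal. The image is the closure of $\Lambda'$, which is the kernel of $D(\Lambda)\to\Lambda/\Lambda'$. In particular, when $\Lambda$ is free, multiplication by an integer $q\geq1$ extends to an injective endomorphism $\delta_q$ of $D(\Lambda)$.

We call a normal subgroup $\Sigma$ of $D(\Lambda)$ \emph{admissible} if the relation
\[
R_\Sigma=\{(p,p\sigma)\colon p\in D(\Lambda),\ \sigma\in\Sigma\}
\]
is closed. Its cosets are then closed. The quotient $E=D(\Lambda)/\Sigma$ is a minimal distal system and a group with continuous right multiplications, and we use the same terminology in $E$. Kernels of the maps $\psi$ are admissible. By compactness, intersections, finite products, and images under surjective maps $\psi$ of admissible subgroups are admissible.

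If $A$ is a closed central subgroup of $E$, multiplication $A\times E\to E$ is separately continuous. By Ellis's theorems \cite{Ell}, $A$ is a compact topological group and this action is jointly continuous.

\subsection{Nilsystems}
An $n$-step nilsystem is an action of $\Z^r$ by translations on a compact quotient $\mathsf G/\Gamma$, where $\mathsf G$ is an $n$-step nilpotent Lie group and $\Gamma$ is discrete. Nilsystems are distal, and their orbit closures are nilsystems. We refer to \cite{Lei,HK18} for these and other standard facts.

\begin{theorem}[{\cite{HKM}, \cite[Theorem 1.4]{GMV}}]\label{thm:HKM}
A minimal metrizable $\Z^r$-system has the unique closing parallelepiped property along $\Z^r,\ldots,\Z^r$, with $n+1$ entries, if and only if it is an inverse limit of minimal $n$-step nilsystems.
\end{theorem}

\section{Directional cubes and subgroups of the distal compactification}\label{sec:cubes}

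\subsection{Basic structural properties}
In this subsection and the next, $G$ is any finitely generated abelian group and $D=D(G)$. Given subgroups $L_1,\ldots,L_s$ with $s\geq1$, put $\Lambda=G\oplus L_1\oplus\cdots\oplus L_s$ and define
\[
\varphi_\ep\colon\Lambda\to G,\qquad \varphi_\ep(x,h)=x+\ep\cdot h=x+\textstyle\sum_j\ep_jh_j,\qquad \varphi=\varphi_{[s]}.
\]
Let $r_j$ be the endomorphism of $\Lambda$ that sets $h_j=0$.

\begin{definition}
Put $\Cr=\bigcap_{j=1}^s\ker r_j\subseteq D(\Lambda)$ and $D_{L_1,\ldots,L_s}=\varphi(\Cr)$. We write $\gamma_n=\gamma_n(G)=D_{G,\ldots,G}$ with $n$ entries, and $\gamma_\infty=\bigcap_n\gamma_n$.
\end{definition}

These subgroups are admissible. The group $\Cr$ is a cross effect of the functor $D$, in the sense of Eilenberg and Mac Lane \cite{EM}.

Put $\partial_jp=p\,r_j(p)^{-1}$ and $\partial=\partial_1\circ\cdots\circ\partial_s$. The $r_j$ are commuting idempotents, so $\partial$ maps $D(\Lambda)$ into $\Cr$ and fixes $\Cr$ pointwise. Expanding the definition gives
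\begin{equation}\label{eq:word}
\varphi(\partial p)=\varphi(p)\prod_{\ep\neq[s]}\varphi_\ep(p)^{(-1)^{s-|\ep|}},
\end{equation}
with the factors in a fixed order.

\begin{proposition}\label{prop:basic}
\leavevmode
\begin{enumerate}[(1)]
\item Let $\psi\colon\Lambda_0\oplus\cdots\oplus\Lambda_s\to G$ satisfy $\psi(\Lambda_j)\subseteq L_j$ for $j\geq1$. If $p$ becomes trivial when any one of $\Lambda_1,\ldots,\Lambda_s$ is set to zero, then $\psi(p)\in D_{L_1,\ldots,L_s}$. In particular $D_{L_1,\ldots,L_s}$ is symmetric in its entries, and it grows when an entry is enlarged or deleted.
\item A homomorphism $\psi\colon G\to G'$ maps $D_{L_1,\ldots,L_s}$ into $D_{\psi L_1,\ldots,\psi L_s}$, and onto it if $\psi$ is onto.
\item $D_L$ is the kernel of $D\to D(G/L)$. In particular $\gamma_1=D$.
\item Let $s\geq2$. Let $G'$ have finite index in $G$, and let $L_j'\leq L_j\cap G'$ have finite index in $L_j$. Then $D(G')\to D$ maps $D_{L_1',\ldots,L_s'}$ onto $D_{L_1,\ldots,L_s}$. In particular, if $G$ is free, $\delta_q$ maps $D_{L_1,\ldots,L_s}$ onto itself.
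\item Let $E=D/D_{L_1,\ldots,L_s,H}$, and let $U,V$ be the images in $E$ of $D_{L_1,\ldots,L_s}$ and $D_H$. Then $U$ commutes with $V$, and
\[
\{(p,pu,pv,puv)\colon p\in E,\ u\in U,\ v\in V\}
\]
is closed in $E^4$. In particular $\gamma_n/\gamma_{n+1}$ is central in $D/\gamma_{n+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The map $\psi$ is $\varphi$ composed with a homomorphism into $\Lambda$ that respects the summands.

(2) The inclusion follows from (1). For surjectivity, lift an element of the group $\Cr$ of the target to $D(\Lambda)$ and apply $\partial$.

(3) The maps $\varphi$ and $\varphi r_1$ agree modulo $L$, so $D_L$ lies in the kernel. Conversely $L\subseteq D_L$. So $D/D_L$ is a distal $G/L$-system, and the kernel acts trivially on it.

(4) Let $\Lambda'=G'\oplus L_1'\oplus\cdots\oplus L_s'$ and $p\in\Cr$. As $s\geq2$, each coordinate of $\Lambda\to\Lambda/\Lambda'$ factors through some $r_j$. Hence $p$ is the image of some $p'\in D(\Lambda')$. It is then also the image of $\partial p'$.

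(5) Let $\mathcal Q\subseteq E^{2^{s+1}}$ be the image of $D(\Lambda\oplus H)$ under the vertex maps $\varphi_\ep$. It is a closed subgroup. Let $\mathcal C$ be the set of $(p_1,p_2,p_3,p_4)$ such that the configuration with lower $H$-face $(p_1,\ldots,p_1,p_2)$ and upper $H$-face $(p_3,\ldots,p_3,p_4)$ belongs to $\mathcal Q$. Then $\mathcal C$ is a closed subgroup of $E^4$. It contains all $(p,p,p,p)$, $(1,u,1,u)$ and $(1,1,v,v)$.

Suppose $(1,p_2,p_3,p_4)\in\mathcal C$. Formula \eqref{eq:word}, applied to the lower face and to an $H$-edge, gives $p_2\in U$ and $p_3\in V$. Applied to the whole cube, it gives $p_4=1$ whenever $p_2=p_3=1$. So $\mathcal C$ is the displayed set. It also contains $(1,u,v,vu)$, whence $uv=vu$. For the last assertion take all the subgroups equal to $G$.
\end{proof}

\subsection{The directional regionally proximal relation}
For cyclic subgroups, the equivalence of the first two conditions below is proved in \cite{CDM}.

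\begin{proposition}\label{prop:relation}
Let $X$ be a minimal distal $G$-system. Then
\[
\rr_{L_1,\ldots,L_s}(X)=\{(x,gx)\colon x\in X,\ g\in D_{L_1,\ldots,L_s}\}.
\]
The following are equivalent: $X$ has the unique closing parallelepiped property along $L_1,\ldots,L_s$; this relation is the diagonal; $D_{L_1,\ldots,L_s}$ acts trivially on $X$.
\end{proposition}

\begin{proof}
Let $\Lambda$ act on $X^{2^s}$ through the maps $\varphi_\ep$. By minimality, $\QQ_{L_1,\ldots,L_s}(X)$ is the orbit closure of any constant cube. So for each $x$ it equals $\{(\varphi_\ep(p)x)_\ep\colon p\in D(\Lambda)\}$.

If $p\in\Cr$, the corresponding cube is $(x,\ldots,x,\varphi(p)x)$. Conversely, if $p$ gives the cube $(x,\ldots,x,y)$, then $y=\varphi(\partial p)x$ by \eqref{eq:word}. This proves the formula.

Suppose that two cubes differ at exactly one vertex. The set of cubes is invariant under the reflections $\ep_j\mapsto1-\ep_j$, so we may take this vertex to be $[s]$. An element of $D(\Lambda)$ takes the first cube to a constant cube $(x,\ldots,x)$. It takes the second to $(x,\ldots,x,y)$ with $y\neq x$. The equivalences follow.
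\end{proof}

\subsection{Reduction to $\gamma_\infty$}
Let $G$ be free and $n\geq2$. Write the abelian group $\gamma_n/\gamma_{n+1}$ additively. Take $L_1=\cdots=L_n=G$ and $p\in\Cr$. For endomorphisms $\theta_0,\ldots,\theta_n$ of $G$, let
\[
B_p(\theta_1,\ldots,\theta_n)\in\gamma_n/\gamma_{n+1}
\]
be the class of the image of $p$ under $(x,h)\mapsto\theta_0x+\sum_j\theta_jh_j$. The next lemma parallels the divisibility properties of symbols of nilcharacters in \cite{GTZ}.

\begin{lemma}\label{lem:linear}
The class $B_p(\theta_1,\ldots,\theta_n)$ does not depend on $\theta_0$ and is additive in each $\theta_j$. The group $\gamma_n/\gamma_{n+1}$ is a $\Q$-vector space, and the image in it of any $D_{L_1,\ldots,L_n}$ is a subspace.
\end{lemma}

\begin{proof}
Let $r_0$ set $x=0$. The element $p\,r_0(p)^{-1}$ is killed by $r_0,\ldots,r_n$. By Proposition \ref{prop:basic}(1) its image lies in $\gamma_{n+1}$. This gives independence of $\theta_0$.

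Let $p'$ be the image of $p$ under the map $\Lambda\to\Lambda\oplus G$ that duplicates $h_1$. Let $r_1,r_1'$ set the two copies $h_1,h_1'$ to zero. We have $r_1r_1'p'=1$ and $r_jp'=1$ for $j\geq2$. So $p'\,r_1'(p')^{-1}r_1(p')^{-1}$ is killed by $r_1',r_1,\ldots,r_n$. Its image under $\theta_1'h_1'+\sum_j\theta_jh_j$ therefore lies in $\gamma_{n+1}$. This is additivity in $\theta_1$, and the other entries are treated in the same way.

It follows that $\delta_q$ acts on $\gamma_n/\gamma_{n+1}$ as multiplication by $q^n$. But $\delta_q$ is injective and maps each of $\gamma_n$, $\gamma_{n+1}$ and $D_{L_1,\ldots,L_n}$ onto itself. So multiplication by $q^n$ is bijective on $\gamma_n/\gamma_{n+1}$ and on the image of $D_{L_1,\ldots,L_n}$.
\end{proof}

For the rest of the paper $G=\Z^k$ and $D=D(G)$. For a hyperplane frame $(H_1,\ldots,H_d)$, let $\lambda_i\colon G\to G/H_i$ be the quotient map. Then $G/H_i$ is $\Z$ or $0$, and $H_i+H_j$ has finite index for $i\neq j$. Put
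\[
K=D_{H_1,\ldots,H_d},\qquad M_n=\gamma_n\cap D_{H_1}\cap\cdots\cap D_{H_d}\quad(1\leq n\leq\infty).
\]
We have $K\subseteq M_d$ by Proposition \ref{prop:basic}(1). The map $\delta_q$ sends $\gamma_\infty$ onto itself, commutes with $\lambda_i$, and is injective on $D(G/H_i)$. Hence
\begin{equation}\label{eq:dilate}
\delta_q(M_\infty)=M_\infty.
\end{equation}

\begin{proposition}\label{prop:descend}
If $d\geq2$, then $M_d=KM_\infty$.
\end{proposition}

\begin{proof}
We show that $M_n\subseteq KM_{n+1}$ for $n\geq d$. Given $g\in M_d$, the closed sets $Kg\cap M_n$ are then nonempty and decreasing, and compactness finishes the proof.

Let $g\in M_n$ and write $g=\varphi(p)$ with $p$ as in Lemma \ref{lem:linear}. Let $V=\mathrm{End}(\Q^k)$. All products below are taken in the polynomial ring $\mathrm{Sym}(V)$. Extending $B_p$ to $V^n$ and symmetrizing, we get a linear map $\beta\colon\mathrm{Sym}^n(V)\to\gamma_n/\gamma_{n+1}$. For integral $\theta$, the element $\beta(\theta^n)$ is the class of $\theta(g)$.

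Let $V_i\subseteq V$ consist of the maps with image in $\Q H_i$. Let $I_i$ be the ideal generated by $V_i$, and $\mathfrak m$ the ideal generated by $V$. For nonzero ideals generated by linear forms, \cite[Lemma 3.2]{CH} states that
\[
I_1\cdots I_d=\bigcap_{\emptyset\neq J\subseteq[d]}\Big(\sum_{j\in J}I_j\Big)^{|J|}.
\]
Here $V_i+V_j=V$ for $i\neq j$, so $I_1\cdots I_d=\mathfrak m^d\cap\bigcap_iI_i$.

For $j\neq i$, let $\theta_{ij}$ be a projection with kernel $\Q H_i$ and image inside $\Q H_j$. Then $\theta_{ij}\in V_j$ and $\id-\theta_{ij}\in V_i$. Let $w_i$ be a monomial of degree $n$ in the $\theta_{ij}$, $j\neq i$, in which each of them occurs. We have $w_i\equiv\id^n$ modulo $I_i$, and $w_i\in I_j$ for $j\neq i$. Therefore
\[
\id^n-\sum_iw_i\in I_1\cdots I_d.
\]

By polarization, $w_i$ is a rational combination of powers $\theta^n$ with $\theta$ integral and $\theta(H_i)=0$. Such a $\theta$ factors through $\lambda_i$ and so kills $g$. Thus $\beta(w_i)=0$.

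The degree $n$ part of $I_1\cdots I_d$ is spanned by products $\theta_1\cdots\theta_n$ of integral maps with $\theta_i(G)\subseteq H_i$ for $i\leq d$. By Proposition \ref{prop:basic}(1) and Lemma \ref{lem:linear}, $\beta$ maps this part into the image of $D_{H_1,\ldots,H_d,G,\ldots,G}$, which is a subgroup of $K$. Hence $g\in K\gamma_{n+1}$. Since $g$ and $K$ lie in every $D_{H_i}$, we get $g\in KM_{n+1}$.
\end{proof}

For $d\geq2$ let $K_i=D_{H_1,\ldots,H_{i-1},H_{i+1},\ldots,H_d}$. It lies in $D_{H_j}$ for every $j\neq i$.

\begin{lemma}\label{lem:onto}
For $2\leq d\leq n\leq\infty$ we have $\lambda_i(K_i\cap\gamma_n)=\gamma_n(G/H_i)$.
\end{lemma}

\begin{proof}
Let $n$ be finite. Then $K_i\cap\gamma_n$ contains the group whose $n$ entries are the $H_j$, $j\neq i$, and copies of $G$. The images of these entries have finite index in $G/H_i$. Apply parts (2) and (4) of Proposition \ref{prop:basic}. The case $n=\infty$ follows by compactness.
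\end{proof}

\section{The universal pro-nilsystem}\label{sec:nil}

For $\Lambda\cong\Z^r$ put $\NN(\Lambda)=D(\Lambda)/\gamma_\infty(\Lambda)$. This is functorial in $\Lambda$. It is the inverse limit of the systems $D(\Lambda)/\gamma_n$, and each of these is the inverse limit of its metrizable factors. By Theorem \ref{thm:HKM} and Proposition \ref{prop:relation}, $\NN(\Lambda)$ is an inverse limit of minimal nilsystems, and every minimal nilsystem, with any base point, is a factor of it.

\subsection{Continuous functions}

\begin{lemma}\label{lem:functions}
\leavevmode
\begin{enumerate}[(1)]
\item A continuous function $\NN(\Lambda)\to\Z$ is constant on $q\Lambda$ for some $q\geq1$.
\item Let $\Phi\colon\NN(\Lambda)\to\T$ be continuous. There are $q\geq1$, a real polynomial $P$ on $\Lambda$, and a continuous $u\colon\NN(\Lambda)\to\R$ such that $\Phi=P+u$ modulo $1$ on $q\Lambda$.
\end{enumerate}
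\end{lemma}

\begin{proof}
The function in (1) factors through a nilsystem. By uniform approximation, so does $\Phi$ once we subtract a small real function. The nilsystem has finitely many components, and some $q\Lambda$ preserves the component $Z_0$ of the base point. This proves (1).

A map from the connected nilmanifold $Z_0$ to $\T$ is homotopic to a character of its maximal factor torus. So it differs from that character by a continuous real function. The group $q\Lambda$ acts on the torus by commuting unipotent affine maps. Hence the character is a polynomial along the orbit.
\end{proof}

\begin{lemma}\label{lem:haar}
Let $\Sigma$ be an admissible subgroup of $\NN=\NN(\Lambda)$. Then $\Sigma$ carries a right-invariant Radon probability measure $\mu$. For $F\in C(\NN)$, the function $p\mapsto\int F(\sigma p)\,d\mu(\sigma)$ is continuous, constant on cosets of $\Sigma$, and independent of $\mu$.
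\end{lemma}

\begin{proof}
Let $\Sigma_n=\Sigma\cap(\gamma_n/\gamma_\infty)$, so that $\Sigma_1=\Sigma$. The group $\Sigma/\Sigma_n$ is nilpotent, hence amenable, so its right translations preserve a probability measure. Passing to the inverse limit by compactness gives $\mu$.

By uniform approximation we may assume that $F$ is $\Sigma_{n+1}$-invariant for some $n$. The integral does not change if $F$ is replaced by $F(\,\cdot\,\tau)$ with $\tau\in\Sigma$, because $\sigma p\tau=\sigma(p\tau p^{-1})p$.

The group $\Sigma_n/\Sigma_{n+1}$ is closed and central in $\NN/\Sigma_{n+1}$. So it is a compact group acting continuously. The Haar average of $F$ over it is continuous and $\Sigma_n$-invariant. It is also a uniform limit of convex combinations of the translates $F(\,\cdot\,\tau)$, so it has the same integrals as $F$. After $n$ such steps we reach a continuous $\Sigma$-invariant function $\bar F$, defined without reference to $\mu$. The integral equals $\bar F(p)$.
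\end{proof}

The next lemma adapts the averaging of cube cocycles in \cite{ACS}. We write $\Delta_hf(x)=f(x+h)-f(x)$ and $\ep h=(\ep_1h_1,\ldots,\ep_sh_s)$.

\begin{lemma}\label{lem:average}
Let $L_1,\ldots,L_s\leq G$ and $L=L_1\oplus\cdots\oplus L_s$. Let $\Psi\colon\NN(G\oplus L)\to\R$ be continuous, and suppose that
\begin{equation}\label{eq:cocycle}
\Psi(x,h)=\sum_{\ep\in\{0,1\}^s}(-1)^{|\ep|}\Psi(x+\ep\cdot h,\ a-\ep h)\qquad(x\in G,\ h,a\in L).
\end{equation}
Then $\Psi(x,h)=\Delta_{h_1}\cdots\Delta_{h_s}f_0(x)$ for some continuous $f_0\colon\NN(G)\to\R$.
\end{lemma}

\begin{proof}
Consider the homomorphisms
\[
\rho(x,h)=x,\quad\alpha(x,h,a)=(x,h),\quad\beta_\ep(x,h,a)=(x+\ep\cdot h,\,a-\ep h),\quad\iota(x,a)=(x,0,a).
\]
Let $\Sigma$ be the kernel of $\rho$ on $\NN(G\oplus L)$, and $\Sigma'$ the kernel of $\alpha$ on $\NN(G\oplus L\oplus L)$. Since $\rho\beta_\ep$ factors through $\alpha$, we have $\beta_\ep\Sigma'\subseteq\Sigma$. Since $\alpha\iota$ factors through $\rho$ and $\beta_\ep\iota=\id$, equality holds. So $\beta_\ep$ sends a right-invariant probability measure on $\Sigma'$ to one on $\Sigma$.

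By Lemma \ref{lem:haar}, the average of $\Psi$ over $\Sigma$ is $f_1\circ\rho$ for a continuous function $f_1$ on $\NN(G)$. By density, \eqref{eq:cocycle} gives $\Psi\circ\alpha=\sum_\ep(-1)^{|\ep|}\Psi\circ\beta_\ep$ everywhere. Averaging over $\Sigma'$ yields $\Psi(x,h)=\sum_\ep(-1)^{|\ep|}f_1(x+\ep\cdot h)$. Take $f_0=(-1)^sf_1$.
\end{proof}

\subsection{Cohomology of the suspension}
The suspension of a $\Z^r$-system $X$ is the $\R^r$-flow $X^\sharp=(X\times\R^r)/\Z^r$. A \emph{nilflow} is a space $W=\mathsf H/\Pi$, with $\mathsf H$ a connected, simply connected nilpotent Lie group and $\Pi$ a lattice, on which $\R^r$ acts through a continuous homomorphism to $\mathsf H$. For every point of a nilflow $W$ there is a unique continuous equivariant map $\NN(\Z^r)^\sharp\to W$ taking the base point to it. We call these maps \emph{canonical}.

The canonical maps separate points, by the following standard linearization (compare \cite[Appendix C]{GTZ}). An orbit in a nilsystem can be written as $g(n)\Gamma$, where $g$ is a polynomial sequence in a connected, simply connected nilpotent group $\mathsf G$ with a rational filtration \cite{Lei}. Let $\mathsf P$ be the group of polynomial sequences for this filtration, and $\mathsf P_\Gamma$ the lattice of $\Gamma$-valued ones. Then $(\mathsf P\rtimes\R^r)/(\mathsf P_\Gamma\rtimes\Z^r)$ is a nilflow. Evaluation at $0$ is continuous on its fibre over $0\in\T^r$, and it sends the $\Z^r$-orbit of $g$ to $g(n)\Gamma$. So canonical maps separate the points of $\NN(\Z^r)$. Using the flow and the map to $\T^r$, they separate all points of the suspension.

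Products of nilflows and orbit closures in nilflows are again nilflows \cite{Rat}. Hence $\NN(\Z^r)^\sharp$ is an inverse limit of nilflows. By continuity of \v Cech cohomology, each of its cohomology classes is pulled back by a canonical map.

\begin{proposition}\label{prop:H3}
$H^3(\NN(\Z)^\sharp,\Z)=0$.
\end{proposition}

\begin{proof}
A class is pulled back from some $c\in H^3(W,\Z)=H^3(\Pi,\Z)$, where $W=\mathsf H/\Pi$ is a nilflow. Choose a finitely generated free group $F$ that maps onto $\Pi$. Let $F_n$ be its largest $n$-step nilpotent quotient, and $W_n$ the nilmanifold with fundamental group $F_n$. For large $n$, the surjection $F_n\to\Pi$ extends to a surjection of Mal'cev completions. The one-parameter subgroup and the base point both lift. So the canonical map to $W$ factors through $W_n$. It remains to show that $c$ vanishes in $H^3(F_n,\Z)$ for large $n$. This is known (see \cite{IO}), and we recall a proof.

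Regard $c$ as a class on some $F_n$. By Nomizu's theorem \cite{Nom}, $H^*(F_n,\R)$ is the cohomology of the free $n$-step nilpotent Lie algebra $\mathfrak f_n$. Grade the cochains by bracket length. A $3$-cocycle on $\mathfrak f_n$ has weights at most $3n$. In these weights the complex of $\mathfrak f_{3n}$ coincides with that of the free Lie algebra, which has no cohomology in degree $3$. So $c$ becomes a torsion class on $F_{3n}$.

It is then the Bockstein of a class $b\in H^2(F_{3n},\Z/m\Z)$ for some $m$. The central extension defined by $b$ is $(3n+1)$-step nilpotent, and the map $F\to F_{3n}$ lifts to it. The lift factors through $F_{3n+1}$. Hence $b$, and therefore $c$, vanishes on $F_{3n+1}$.
\end{proof}

\begin{proposition}\label{prop:H2}
Let $\nu$ be a circle bundle over $\NN(G)$. If the action of $G$ lifts to an action on $\nu$ commuting with $\T$, then $\nu$ has a continuous section.
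\end{proposition}

\begin{proof}
The class of $\nu^\sharp$ is pulled back by a canonical map $u\colon\NN(G)^\sharp\to W=\mathsf H/\Pi$ from a class in $H^2(\Pi,\Z)$. The latter defines a central extension $\tilde\Pi$ of $\Pi$ by $\Z$, which is torsion-free and nilpotent. Its Mal'cev completion gives a circle bundle $\tilde W=\tilde{\mathsf H}/\tilde\Pi\to W$ with $\nu^\sharp\cong u^*\tilde W$. Let $w\colon\nu^\sharp\to\tilde W$ be the resulting bundle map.

Lift the generators of the flow to elements $X_1,\ldots,X_k$ of the Lie algebra of $\tilde{\mathsf H}$, and put $a(t)=\exp(\sum_jt_jX_j)$. The brackets of the $X_j$ lie in the central kernel $\R$. So $a(t)a(t')$ is the product of $a(t+t')$ and a central element $\kappa(t,t')\in\R$, where $\kappa$ is bilinear and alternating.

For $y\in\nu^\sharp$ over $z\in\NN(G)^\sharp$ we have $w(ty)=a(t)w(y)+c(t,z)$, with $c$ continuous and $c(0,\cdot)=0$. By homotopy lifting we may take $c$ real-valued. Applying this formula twice gives
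\[
c(t+t',z)=c(t,t'z)+c(t',z)+\kappa(t,t').
\]
This holds at first modulo $1$, and then in $\R$ by connectedness of $\R^{2k}$. Integrate in $z$ against an invariant probability measure. The result shows that $\kappa$ is symmetric, so $\kappa=0$.

Thus $a$ is a homomorphism and $\tilde W$ is a nilflow. A canonical map to $\tilde W$ lifts $u$, and so gives a section of $\nu^\sharp$. Restrict this section to $\NN(G)$.
\end{proof}

\section{Twisted relations}\label{sec:twist}

Let $\pi\colon Y\to N$ be a continuous surjection of compact Hausdorff spaces, and let $R=\{(y,y')\colon\pi y=\pi y'\}$. The following notion is a topological form of Murray's bundle gerbes \cite{Mur}. We do not assume that $\pi$ has local sections.

\begin{definition}
A \emph{twist} over $\pi$ is a circle bundle $P\to R$ with a continuous associative multiplication $P_{(y,y')}\times P_{(y',y'')}\to P_{(y,y'')}$ that is $\T$-equivariant in each variable. A \emph{trivialization} over $U\subseteq N$ is a circle bundle $\ell$ on $\pi^{-1}U$ with a continuous action $P_{(y,y')}\times\ell_{y'}\to\ell_y$ that is $\T$-equivariant in each variable and compatible with multiplication.
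\end{definition}

Suppose that $\ell,\ell'$ are trivializations over an open or closed set $U$. The action of $P$ identifies the circles of isomorphisms $\ell_y\to\ell'_y$ for all $y$ in one fibre of $\pi$. Since $\pi$ is proper, the quotient by these identifications is a locally compact Hausdorff free $\T$-space with orbit space $U$. So it is a circle bundle over $U$. We call it the \emph{difference} of $\ell$ and $\ell'$. Its sections are the isomorphisms of trivializations.

\begin{lemma}\label{lem:gerbe}
If $H^3(N,\Z)=0$, every twist over $\pi$ has a trivialization over $N$.
\end{lemma}

\begin{proof}
We first find a trivialization near a given $n\in N$. Choose $y_0\in\pi^{-1}n$. Then $\ell_y=P_{(y,y_0)}$ is a trivialization over $\{n\}$. Circle bundles and their isomorphisms extend from closed sets to neighborhoods. So $\ell$ and the action maps extend over a closed neighborhood $U$ of $n$, possibly losing compatibility with multiplication.

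The defect is a continuous $\T$-valued $2$-cocycle $c(y,y',y'')$, defined on triples lying in one fibre. It vanishes over $n$. After shrinking $U$ it has size less than $1/8$, and so it lifts to a real cocycle. It suffices to solve $c=\mathrm{d}b$ with $b$ continuous, where
\[
\mathrm{d}b(y,y',y'')=b(y',y'')-b(y,y'')+b(y,y'),
\]
since we can then correct the action by $b$.

We use the iteration of \cite[Theorem 3.3]{Sch}. On a single fibre, $c(y_1,\cdot,\cdot)$ is a solution for any $y_1$ in that fibre. Extend these solutions by Tietze's theorem and combine them by a partition of unity on $U$. This gives a continuous $b$ with $\|b\|_\infty\leq\|c\|_\infty$ and $\|c-\mathrm{d}b\|_\infty\leq\|c\|_\infty/2$. Repeat with $c-\mathrm{d}b$ and sum the resulting series.

So trivializations exist locally, and any two are locally isomorphic. The usual gluing argument now applies \cite[Chapter 5]{Bry}. On a sufficiently fine open cover, choose trivializations and isomorphisms between them on the overlaps. On triple overlaps these give a \v Cech $2$-cocycle of continuous $\T$-valued functions. The second cohomology of the sheaf of such functions is $H^3(N,\Z)=0$. After refining the cover and correcting the isomorphisms, the trivializations glue.
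\end{proof}

\begin{proposition}\label{prop:untwist}
Let $P$ be a twist over $D(\Z)\to\NN(\Z)$. Suppose that the diagonal action of $\Z$ on $R$ lifts to an action by automorphisms of the twist. Then $P$ has a continuous section that is multiplicative and $\Z$-equivariant.
\end{proposition}

\begin{proof}
Write $Y=D(\Z)$ and $N=\NN(\Z)$, and let $T$ generate the actions. The suspension $P^\sharp$ is a twist over $Y^\sharp\to N^\sharp$. It has a trivialization by Proposition \ref{prop:H3} and Lemma \ref{lem:gerbe}. Pull this back to a trivialization of $P\times[0,1]$, and let $\ell$ be its restriction at $0$. Its restriction at $1$ is $T^*\ell$.

The difference between this trivialization and $\ell\times[0,1]$ is a circle bundle on $N\times[0,1]$ that is trivial at $0$. Hence it is trivial, and $\ell\cong T^*\ell$ as trivializations. In other words, $T$ lifts to an automorphism of $\ell$ that is compatible with its action on $P$.

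Now $\ell$ is a circle extension of a distal system, so it is a distal $\Z$-system. Choose $e\in\ell$ over $1\in Y$. Then $y\mapsto ye$ is a continuous equivariant section of $\ell$. Assign to $(y,y')\in R$ the unique element of $P_{(y,y')}$ that takes $y'e$ to $ye$. This section has the required properties.
\end{proof}

\section{Characters of $\gamma_\infty$}\label{sec:char}

Let $\Sigma$ be an admissible subgroup. We call a homomorphism $\chi\colon\Sigma\to\T$ a \emph{regular character} if $(p,p\sigma)\mapsto\chi(\sigma)$ is continuous on $R_\Sigma$.

\begin{proposition}\label{prop:char}
Let $(H_1,\ldots,H_d)$ be a hyperplane frame with $d\geq2$. A regular character $\chi$ of $\gamma_\infty$ that vanishes on $K\cap\gamma_\infty$ also vanishes on $M_\infty$.
\end{proposition}

\begin{proof}
\emph{Step 1: from a character to a function.}
Let $\nu$ be the quotient of $D\times\T$ by the relation $(pg,z)\sim(p,z+\chi(g))$, $g\in\gamma_\infty$. This relation is closed because $\chi$ is regular. So $\nu$ is a circle bundle over $\NN(G)$, and $G$ acts on it. Proposition \ref{prop:H2} gives a continuous $f\colon D\to\T$ with
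\[
f(pg)=f(p)+\chi(g)\qquad(p\in D,\ g\in\gamma_\infty).
\]
We must show that $f$ is constant on $M_\infty$. By \eqref{eq:dilate}, we may replace $f$ by $f\circ\delta_q$ for this purpose.

Let $\Lambda=G\oplus H_1\oplus\cdots\oplus H_d$, and put $\Phi=\sum_\ep(-1)^{d-|\ep|}f\circ\varphi_\ep$ on $D(\Lambda)$. For $g\in\gamma_\infty(\Lambda)$, all $\varphi_\ep(g)$ lie in $\gamma_\infty$. So \eqref{eq:word} gives
\[
\Phi(pg)-\Phi(p)=\chi(\varphi(\partial g))=0,
\]
because $\varphi(\partial g)\in K\cap\gamma_\infty$. Hence $\Phi$ is a continuous function on $\NN(\Lambda)$. On $\Lambda$ it equals $\Delta_{h_1}\cdots\Delta_{h_d}f(x)$.

\emph{Step 2: a homogeneous equation.}
By Lemma \ref{lem:functions}(2), after a dilation we have $\Phi=P+u$ modulo $1$ on $\Lambda$. Choose $m\geq1$ with $m>\deg P$. Let $s=d+m$ and $L=H_1\oplus\cdots\oplus H_d\oplus G^m$, and put
\[
\Psi(x,h)=\Delta_{h_{d+1}}\cdots\Delta_{h_s}u(x,h_1,\ldots,h_d),
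\]
with the differences taken in $x$. This is a continuous real function on $\NN(G\oplus L)$. It satisfies $\Psi(0)=0$ and $\Psi(x,h)=\Delta_{h_1}\cdots\Delta_{h_s}f(x)$ modulo $1$.

In each direction we have $\Delta_hf(x)=\Delta_af(x)-\Delta_{a-h}f(x+h)$. Applying this $s$ times shows that \eqref{eq:cocycle} holds modulo $1$. The difference of its two sides is therefore an integer-valued continuous function on $\NN(G\oplus L\oplus L)$, and it vanishes at $0$. By Lemma \ref{lem:functions}(1), \eqref{eq:cocycle} holds exactly after another dilation.

Let $f_0$ be given by Lemma \ref{lem:average}, and put $F=f-f_0$ modulo $1$. Then $F$ is continuous on $D$, and on $G$ it satisfies
\begin{equation}\label{eq:pde}
\Delta_{h_1}\cdots\Delta_{h_s}F=0\qquad(h\in L).
\end{equation}
Since $f_0$ is constant on $\gamma_\infty$, it suffices to show that $F$ is constant on $M_\infty$.

\emph{Step 3: solving the equation.}
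Choose $q$ with $qG\subseteq H_i+H_j$ for all $i\neq j$. In the Noetherian ring $\Z[G]$, let $\mathfrak a_i$ and $\mathfrak b$ be the kernels of the maps to $\Z[G/H_i]$ and $\Z[G/qG]$. Regard $F$ as an additive map $\Z[G]\to\T$. By \eqref{eq:pde} it vanishes on $\mathfrak b^m\mathfrak a_1\cdots\mathfrak a_d$.

We have $\mathfrak b\subseteq\mathfrak a_i+\mathfrak a_j$ for $i\neq j$, and so $\mathfrak b^{j-1}\subseteq\mathfrak a_1\cdots\mathfrak a_{j-1}+\mathfrak a_j$. Any two ideals satisfy $(\mathfrak a+\mathfrak a')(\mathfrak a\cap\mathfrak a')\subseteq\mathfrak a\mathfrak a'$. By induction on $j$, some power of $\mathfrak b$ multiplies $\bigcap_i\mathfrak a_i$ into $\mathfrak a_1\cdots\mathfrak a_d$. The Artin--Rees lemma now shows that $F$ vanishes on $\mathfrak b^n\cap\bigcap_i\mathfrak a_i$ for some $n$. This ideal is the kernel of
\[
\Z[G]\to\Z[G]/\mathfrak b^n\oplus\bigoplus_i\Z[G/H_i].
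\]
Since $\T$ is divisible, $F$ extends to the direct sum. Thus, on $G$,
\begin{equation}\label{eq:split}
F=F_0+\sum_{i=1}^dF_i\circ\lambda_i,
\end{equation}
where $F_i\colon G/H_i\to\T$, and $F_0$ is killed by any $n$ differences along $qG$. The function $x\mapsto F_0(qx)$ is a polynomial, so it extends continuously to $\NN(G)$.

We claim that $F_i$ extends continuously to $D(G/H_i)$. We may assume that $G/H_i=\Z$. Apply to \eqref{eq:split} one difference along an element of $H_j\setminus H_i$ for each $j\neq i$, and $n$ differences along an element of $qG\setminus H_i$. Restrict the result to a complement of $H_i$. This shows that an iterated difference of $F_i$, with nonzero steps, extends continuously to $D(\Z)$.

It therefore suffices to remove one difference at a time. Suppose that $\xi\colon\Z\to\T$, that $t\geq1$, and that $\Delta_t\xi$ extends to a continuous function $\eta$ on $D(\Z)$. Then $\xi$ is a coordinate of an orbit of
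\[
(y,z_0,\ldots,z_{t-1})\mapsto(Ty,z_1,\ldots,z_{t-1},z_0+\eta(y))
\]
on $D(\Z)\times\T^t$. This system is an isometric extension of $D(\Z)$, so it is distal. Hence $\xi$ extends continuously to $D(\Z)$. The claim follows.

By density, \eqref{eq:split} now expresses $F\circ\delta_q$ on all of $D$ as a sum of continuous functions on $\NN(G)$ and on the $D(G/H_i)$. Each of them is constant on $M_\infty$. By \eqref{eq:dilate}, so is $F$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:pleasant}}\label{sec:proof}

\begin{theorem}\label{thm:formula}
For every hyperplane frame, $D_{H_1,\ldots,H_d}=\gamma_d\cap D_{H_1}\cap\cdots\cap D_{H_d}$.
\end{theorem}

\begin{proof}
We use induction on $d$. The case $d=1$ holds because $\gamma_1=D$. Let $d\geq2$. By Proposition \ref{prop:descend} it suffices to show that $M_\infty\subseteq K$.

Put $E=D/K$. Let $A$, $C$, $C_i$ and $V_i$ be the images in $E$ of $M_\infty$, $\gamma_\infty$, $K_i\cap\gamma_\infty$ and $D_{H_i}$. They are admissible, and $E/V_i=D(G/H_i)$. We must show that $A$ is trivial.

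\emph{Step 1: the group $A$ is central.}
The induction hypothesis gives $K_i\cap\gamma_\infty\cap D_{H_i}=M_\infty$. Since $K\subseteq D_{H_i}$, it follows that $C_i\cap V_i=A$. Together with Lemma \ref{lem:onto}, this gives exact sequences
\begin{equation}\label{eq:exact}
1\to A\to C_i\xrightarrow{\ \lambda_i\ }\gamma_\infty(G/H_i)\to1.
\end{equation}
By Proposition \ref{prop:basic}(5), $C_i$ commutes with $V_i$. In particular it commutes with $C_j\subseteq V_i$ for $j\neq i$.

The group $A$ commutes with $V_1$, $V_2$ and $G$. These generate $E$, because $E/V_1V_2$ is a quotient of the finite group $G/(H_1+H_2)$. So $A$ is central, and hence is a compact abelian group acting continuously and freely on $E$. Fix a continuous character $\chi$ of $A$. It is regular, because $E\times A\to R_A$ is a homeomorphism. We will show that $\chi=0$.

\emph{Step 2: $\chi$ extends to a regular character $\chi_i$ of $C_i$.}
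If $H_i=G$ then $C_i=A$. So assume that $G/H_i=\Z$. Let $Y=D(\Z)$ and $R=R_{\gamma_\infty(\Z)}$.

On $R_{C_i}$, identify $(p,pc)$ with $(pv,pvc)$ for $v\in V_i$. This relation is closed by Proposition \ref{prop:basic}(5). So the quotient $P_0$ is compact Hausdorff. As a set it is $Y\times C_i$, the class of $(p,pc)$ being $(\lambda_ip,c)$. The map
\[
P_0\to R,\qquad(y,c)\mapsto(y,y\lambda_i(c))
\]
is continuous. By \eqref{eq:exact} it is onto, and its fibres are the orbits of the free continuous action $(y,c)\mapsto(y,ca)$ of $A$. Define
\[
(y,c)\cdot(y\lambda_i(c),c')=(y,cc').
\]
This multiplication is continuous, because the space of composable pairs is a quotient of the compact space of triples $(p,pc,pcc')$. The diagonal action of $G$ induces an action of $G/H_i=\Z$ on $P_0$. It moves $y$ and fixes $c$.

Let $P$ be the circle bundle associated with $P_0$ by $\chi$. It is a twist as in Proposition \ref{prop:untwist}. Comparing the natural map $P_0\to P$ with the section given there, we obtain a continuous $\Z$-invariant function $\xi\colon P_0\to\T$ such that
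\[
\xi(y,ca)=\xi(y,c)+\chi(a),\qquad\xi(y,cc')=\xi(y,c)+\xi(y\lambda_i(c),c').
\]
For fixed $c$ the map $p\mapsto(p,pc)$ is continuous. So $y\mapsto\xi(y,c)$ is continuous and invariant, and by minimality it is a constant $\chi_i(c)$. The displayed identities show that $\chi_i$ is a homomorphism extending $\chi$. It is regular because $\xi$ is continuous.

\emph{Step 3: $\chi$ extends to a regular character of $C$.}
Multiplication $C_1\times\cdots\times C_d\to C$ is a homomorphism. It is onto: given $c\in C$, choose $c_i\in C_i$ with $\lambda_i(c_i)=\lambda_i(c)$, and note that $c^{-1}c_1\cdots c_d\in C\cap\bigcap_iV_i=A$. If $c_1\cdots c_d=1$, applying $\lambda_i$ shows that each $c_i$ lies in $A$, and so $\sum_i\chi_i(c_i)=0$. Therefore
\[
\tilde\chi(c_1\cdots c_d)=\sum_i\chi_i(c_i)
\]
defines a homomorphism $C\to\T$ that extends $\chi$.

The chains $(p_0,\ldots,p_d)$ with $(p_{i-1},p_i)\in R_{C_i}$ form a compact space, which maps onto $R_C$ by taking endpoints. The function $\sum_i\chi_i(p_{i-1}^{-1}p_i)$ is continuous on this space. So $\tilde\chi$ is regular.

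Pull $\tilde\chi$ back to $\gamma_\infty$. It is a regular character that vanishes on $K\cap\gamma_\infty$. By Proposition \ref{prop:char} it vanishes on $M_\infty$, so $\chi=0$. Since characters separate the points of $A$, the group $A$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:relation}, (1) and (2) both say that $K$ acts trivially on $X$.

Assume (3). The group $K$ acts trivially on $Y_i$ because $K\subseteq D_{H_i}$. It acts trivially on $Z$ because $K\subseteq\gamma_d$. So it acts trivially on the joining and on $X$.

Conversely, suppose that $K$ acts trivially on $X$. Then $X$ is a factor of $D/K$. By Theorem \ref{thm:formula}, $D/K$ embeds in
\[
D(G/H_1)\times\cdots\times D(G/H_d)\times D/\gamma_d.
\]
By the Stone--Weierstrass theorem, the separable algebra $C(X)$ lies in the closed algebra generated by countably many real continuous functions on each of these $d+1$ spaces. These functions and their translates define metrizable factors $Y_1,\ldots,Y_d,Z$. The image of $D$ in their product is a minimal joining that has $X$ as a factor. Finally, $\gamma_d$ acts trivially on $Z$. So $Z$ is an inverse limit of $(d-1)$-step nilsystems by Theorem \ref{thm:HKM}.
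\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pleasant}]
Regard the given system $X_0$ as a factor of $D$. Suppose that a metrizable factor $X_n$ of $D$ has been chosen. For each of the countably many hyperplane frames, apply the previous proof to $X_n/\rr_{H_1,\ldots,H_d}(X_n)$, on which $K$ acts trivially. This gives factors $Y_1,\ldots,Y_d,Z$ of $D$. Let $X_{n+1}$ be the factor generated by $X_n$ and all these systems, and let $\tilde X$ be the inverse limit of the $X_n$.

The inclusion $\subseteq$ follows from Proposition \ref{prop:relation}, since $K\subseteq M_d$. Let $(x,y)$ belong to the right side, and let $x_n,y_n$ be the images in $X_n$. The points $x,y$ have the same image in each $Y_i$ and in $Z$. Hence they have the same image in $X_n/\rr_{H_1,\ldots,H_d}(X_n)$. So the closed sets $\{g\in K\colon gx_n=y_n\}$ are nonempty and decreasing. An element $g$ of their intersection satisfies $gx=y$.
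\end{proof}

\section{Recurrence}\label{sec:return}

For a point $x$ and an open neighborhood $U$ of $x$, the \emph{set of return times} is $N(x,U)=\{v\colon T^vx\in U\}$. In \cite{CDM}, the unique closing property for $\Z^d$-systems is characterized by return times of $\Z^{d-1}$-systems. For hyperplane frames, $\Z$-systems and nilsystems suffice.

\begin{corollary}\label{cor:return}
A minimal distal metrizable $\Z^k$-system has the unique closing parallelepiped property along a hyperplane frame $(H_1,\ldots,H_d)$ if and only if each of its sets of return times contains a set
\[
B_0\cap\lambda_1^{-1}(B_1)\cap\cdots\cap\lambda_d^{-1}(B_d).
\]
Here $B_0$ is a set of return times of a $(d-1)$-step $\Z^k$-nilsystem, and $B_i$ is a set of return times of a minimal distal $G/H_i$-system.
\end{corollary}

\begin{proof}
Suppose that the property holds. Lift $x$ to the joining in Theorem \ref{thm:main}. The preimage of $U$ contains a neighborhood of the lift defined by open sets in the $Y_i$ and in a nilsystem factor of $Z$. This gives the required set.

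Conversely, let $g\in K$, and suppose that $N(x,U)$ contains such a set $B$, defined by points $y_0,\ldots,y_d$ and neighborhoods $U_0,\ldots,U_d$. The element $g$ fixes every $y_i$. So $\{p\in D\colon py_i\in U_i\text{ for all }i\}$ is an open neighborhood of $g$, and it meets the dense set $G$ in $B$. Hence $g\in\overline B$ and $gx\in\overline U$. Since $U$ is arbitrary, $gx=x$. Apply Proposition \ref{prop:relation}.
\end{proof}

\section{Examples: the step is optimal}\label{sec:examples}

\begin{proposition}\label{prop:sharp}
For each $d\geq3$ there is a minimal distal $\Z^2$-system $X$ with the following property. For any distinct hyperplanes $H_1,\ldots,H_d$, the system $X$ satisfies the conditions of Theorem \ref{thm:main}, but $Z$ cannot be taken to be an inverse limit of $(d-2)$-step nilsystems.
\end{proposition}

\begin{proof}
Put $n=d-1$. Choose real numbers such that $1,\alpha,\beta,\alpha\beta,\tau_0,\ldots,\tau_{n-1}$ are rationally independent, and put $\tau_n=0$. Let $W$ be the Heisenberg nilmanifold, realized as $\R\times\T\times\T$ modulo $(s+1,\theta,z)\sim(s,\theta,z+\theta)$. Let $X$ be the orbit closure, under the shifts of $W^{\Z^2}$, of
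\[
u(a,b)=[\beta b,\ \alpha a^{n-1},\ 0].
\]

The map $u$ is a polynomial orbit for the filtration of degree $n$ in which the three coordinates have degrees $1$, $n-1$ and $n$. The polynomial orbits for this filtration form a nilsystem, so $X$ is minimal and distal. Polynomial orbits send parallelepipeds to Host--Kra cubes of $W$, and those close uniquely in dimension $n+1$ \cite{HK18}. Hence $\gamma_d$ acts trivially on $X$, and so does $K$. It suffices to find an element of $M_{d-1}$ that moves $u$, because $M_{d-1}$ acts trivially on every joining in which $Z$ has step $d-2$.

By Weyl's theorem, the sequence
\[
t\mapsto(\beta t,\ \alpha\beta t,\ \alpha t^j,\ \tau_it^j)_{1\leq j<n,\ 0\leq i<n}
\]
is dense in the corresponding torus. It extends continuously to $D(\Z)$. Choose $p,p'\in D(\Z)$ at which all coordinates vanish, with these exceptions: at $p$ each $\tau_it$ has value $\tau_{i+1}$, and at $p'$ the coordinate $\alpha\beta t$ has value $\tau_0$. For $l=1,2$, let $p_l,p_l'$ be their images under $t\mapsto te_l$, where $e_1,e_2$ is the standard basis.

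Consider the polynomial orbits $u+P$ obtained by adding $P(a)$ to the last coordinate, where $P$ has degree less than $n$ and coefficients in $\sum_i\Z\tau_i$. The four elements act on them as follows.
\begin{itemize}
\item $p_1$ sends $P$ to $P+NP$, where $N(\tau_ia^j)=j\tau_{i+1}a^{j-1}$.
\item $p_2'$ sends $P$ to $P+\tau_0a^{n-1}$.
\item $p_1'$ and $p_2$ act trivially.
\end{itemize}
For $p_1$ and $p_1'$ this follows from the binomial theorem. For $p_2$ and $p_2'$, write $\beta t=m_t+o(1)$ with $m_t\in\Z$. Shifting $b$ by $t$ then adds $m_t\alpha a^{n-1}=\alpha\beta ta^{n-1}+o(1)$ to the last coordinate.

Form the commutators with $n$ entries
\[
w=[p_1,[\ldots,[p_1,p_2']\ldots]],\qquad w'=[p_1,[\ldots,[p_2,p_1']\ldots]],
\]
in which all entries outside the innermost bracket are $p_1$. Then $w$ adds the nonzero constant $N^{n-1}(\tau_0a^{n-1})=(n-1)!\,\tau_{n-1}$ to the last coordinate of $u$, whereas $w'$ fixes $u$.

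Let $c\in D(\Z^n)$ be the commutator of the same shape, with $p$ placed in each of the first $n-1$ coordinates and $p'$ in the last. It becomes trivial when any coordinate is set to zero. The elements $w$ and $w'$ are the images of $c$ under two maps $\Z^n\to\Z^2$ that differ by exchanging the last two coordinates. So $w,w'\in\gamma_n$. By Lemma \ref{lem:linear} for the group $\Z$, we have $\lambda_i(ww'^{-1})\in\gamma_d(\Z)$ for each $i$.

By Lemma \ref{lem:onto}, choose $b_i\in K_i\cap\gamma_d$ with $\lambda_i(b_i)=\lambda_i(ww'^{-1})$. Then $g=ww'^{-1}(b_1\cdots b_d)^{-1}$ belongs to $M_{d-1}$, and $gu=wu\neq u$.
\end{proof}

\end{document}
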